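\documentclass[12pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rad}{rad}
\newcommand{\mmod}{\text{-mod}}
\newcommand{\stab}{\text{-stab}}
\newcommand{\grmod}{\text{-grmod}}
\newcommand{\grstab}{\text{-grstab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sh}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
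\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Stable Equivalences of Graded Self-Injective Algebras Lift to Finite Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $A$ and $B$ be finite-dimensional self-injective algebras over an algebraically closed field, each of which admits a positive grading. We prove that every stable equivalence of Morita type between $A$ and $B$ lifts to a derived equivalence after passing to finite abelian covers. The equivalence need not respect the gradings, and there is no restriction on the characteristic or on the representation type. The proof starts from a copy of the graded stable category inside the graded derived category and shears it from one grading to the other. We apply the theorem to blocks with abelian defect groups and to trivial extensions, and we show by example that neither the covers nor the gradings can be omitted.
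\end{abstract}

\section{Introduction}

By a theorem of Rickard \cite{Ric89}, the stable category of a self-injective algebra is the quotient of its bounded derived category by the perfect complexes. A derived equivalence between self-injective algebras therefore induces a stable equivalence, and this equivalence is of Morita type \cite{Ric91}. The \emph{lifting problem} asks for a converse: given a stable equivalence of Morita type, is it induced by a derived equivalence? The question is central in modular representation theory, where stable equivalences are comparatively easy to construct and derived equivalences are predicted by Brou\'e's conjecture \cite{Bro}. Many cases of that conjecture have been proved by lifting a stable equivalence, following Okuyama \cite{Oku} and Rickard \cite{Ric02}.

General positive answers have depended on strong restrictions on the module category. Lifts exist for representation-finite self-injective algebras, by work of Asashiba \cite{Asa}, Dugas \cite{Dug14}, and Chan, Koenig and Liu \cite{CKL}. Hu and Xi \cite{HX} extended this to Frobenius-finite algebras, and Li, Chen, Liu and Xing \cite{LCLX} have recently studied the problem for Brauer graph algebras. In general the answer is negative. A local algebra has no derived autoequivalences besides the obvious ones, but it can have many stable autoequivalences. These arise from endotrivial modules \cite{CT} and from the twists constructed by Dugas \cite{Dug16}.

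The same problem appears in the graded setting. Brightbill \cite{Bri} describes the dg-stable category of a graded self-injective algebra in terms of its graded stable category. He reduces its study for Brauer tree algebras to the case of a star by passing from graded derived equivalences to graded stable equivalences, and from these to dg-stable equivalences. Here we ask how much is lost in the passage from derived to stable equivalences, and we show that for graded algebras it can be recovered on a finite cover.

Call a $\Z$-grading positive if it is concentrated in non-negative degrees and its degree zero part is semisimple. Our main result, Theorem \ref{main}, states that \emph{if two self-injective algebras admit positive gradings, then every stable equivalence of Morita type between them lifts to a derived equivalence between finite abelian covers.} This applies, for example, to all Koszul self-injective algebras, to all Brauer graph algebras, and to the trivial extensions of all algebras with acyclic quiver.

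When the equivalence is homogeneous for the two positive gradings, this is close to known results. Happel \cite{Hap}, Orlov \cite{Orl}, Chen \cite{Che} and Yamaura \cite{Yam} identify the graded stable category with the derived category of an algebra of finite global dimension, and Rickard \cite{Ric89} showed that derived equivalences pass to trivial extensions. The difficulty is that an arbitrary stable equivalence need not be homogeneous. Rouquier \cite{Rou} proved that gradings can be transported across it, but his theorem gives no control over signs. We are left with two commuting gradings, one positive on each algebra. Amiot and Oppermann \cite{AO} use pairs of gradings in a similar way to compare algebras with the same cluster category.

In Section \ref{Windows} we study certain copies of the graded stable category inside the graded derived category, which we call windows. A positive grading gives a window, and this window is invariant under the grading shifts of degree zero. Our main new tool is an operation, shearing, which produces from a window a new one that is invariant in a slightly different direction. In Section \ref{Lifting} we show that stable morphisms vanish at long range in all the directions between the two gradings. This allows us to shear repeatedly from one grading to the other, provided that we use a long enough period. The length of the period determines the degree of the cover.

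In Section \ref{Consequences} we give applications and mark the limits of the theorem. The lift need not descend from the cover, so we obtain only a weak and conditional form of Brou\'e's conjecture. The theorem is false if neither algebra is graded. We do not know whether it suffices for just one of them to be positively graded.

\section{Notation and Definitions}

Throughout, $k$ is an algebraically closed field. Algebras are finite-dimensional over $k$, modules are finitely generated right modules, and $D=\Hom_k(-,k)$.

\subsection{Triangulated Categories}
\label{triangulated}

Subcategories are full and closed under isomorphisms. The subcategory \textbf{generated} by a class of objects is the smallest triangulated subcategory containing them; we do not add direct summands. We write $\Hom^*(U,V)=\bigoplus_n\Hom(U,V[n])$. For a triangulated subcategory $\cU$, we let $\cU^\perp$ consist of the objects $Y$ with $\Hom^*(\cU,Y)=0$, and we define ${}^\perp\cU$ dually.

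We call $\cU$ \textbf{admissible} if every object $Y$ fits into exact triangles
\[
U\to Y\to Y'\to U[1]\qquad\text{and}\qquad Y''\to Y\to U'\to Y''[1]
\]
with $U,U'\in\cU$, $Y'\in\cU^\perp$ and $Y''\in{}^\perp\cU$. We shall use the following standard fact. If two triangulated subcategories $\cU$ and $\cV$ generate the ambient category and $\Hom^*(\cU,\cV)=0$, then $\cV=\cU^\perp$, $\cU={}^\perp\cV$, and triangles of the first kind exist.

\subsection{Graded Modules}
\label{graded}

Let $A$ be a basic, connected, self-injective algebra which is not simple, and suppose that $A$ is graded by $X=\Z^m$. The radical $J$ is homogeneous and $A/J$ lies in degree zero. Thus a graded simple module $S$ is one-dimensional and has a \textbf{degree} $\deg S\in X$. We write $P(S)$ and $I(S)$ for its graded projective cover and injective hull. The \textbf{support} of a graded module $Y$ is $\supp Y=\{x\mid Y_x\ne0\}$. The \textbf{grading shift} is defined by $Y\sh{x}_y=Y_{y-x}$, so that $\deg S\sh{x}=\deg S+x$.

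Put $\cD_A=D^b(A\grmod)$ and $\cZ_A=A\grstab$, and let $\pi:\cD_A\to\cZ_A$ be the quotient functor. Let $\nu=-\otimes_ADA$ be the Nakayama functor on $A\grmod$, and put $\sigma=\nu^{-1}$. Then $P(S)=I(\sigma S)$, and the Auslander-Reiten formula reads
\begin{equation}
\label{serre}
\Hom_{\cZ_A}(U,V)\cong D\Hom_{\cZ_A}(V,\sigma^{-1}U[-1]).
\end{equation}
A \textbf{translation} is a functor of the form $\sigma^j\sh{x}$. Translations act on $\cD_A$ and $\cZ_A$, commute up to isomorphism with $\pi$ and with each other, and permute the graded simple modules.

A homomorphism $p:X\to\Z$ is \textbf{positive for $A$} if $p(x)>0$ for all $x\in\supp J$. This means that the induced $\Z$-grading is positive. We abbreviate $p(\deg S)$ to $p(S)$. If $p$ is positive, then every composition factor $T$ of $\rad P(S)$ has $p(T)>p(S)$, and every composition factor $T$ of $I(S)/S$ has $p(T)<p(S)$. From a minimal projective resolution we obtain
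\begin{equation}
\label{extbound}
\Ext^n_{A\grmod}(S,T)\ne0\quad\Longrightarrow\quad p(T)\ge p(S)+n.
\end{equation}

\subsection{Stable Equivalences and Lifts}

Let $A$ and $B$ be self-injective algebras without simple blocks. An $A$-$B$-bimodule $M$ \textbf{induces a stable equivalence of Morita type} if there is a $B$-$A$-bimodule $N$ such that $M$ and $N$ are projective on each side, and $M\otimes_BN\cong A$ and $N\otimes_AM\cong B$ up to projective bimodule summands. We say that $M$ \textbf{lifts} if there is a two-sided tilting complex of $A$-$B$-bimodules which is isomorphic to $M$ modulo perfect complexes of bimodules. Such a complex gives a derived equivalence which induces $-\otimes_AM$ on the stable categories.

We need two results from the literature. The first is part of Rouquier's theorem that the identity component of the outer automorphism group is a stable invariant. We write $\Aut^0(A)$ for the identity component of the algebraic group $\Aut(A)$.

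\begin{theorem}[Rouquier, {\cite[Th\'eor\`eme 4.15]{Rou}}]
\label{rouquier}
Let $M$ induce a stable equivalence of Morita type between $A$ and $B$. For every $\alpha\in\Aut^0(A)$ there is $\beta\in\Aut^0(B)$ such that the twisted bimodule ${}_\alpha M_\beta$ is isomorphic to $M$ up to projective summands. The same holds with the roles of $A$ and $B$ exchanged.
\end{theorem}

The second is the criterion of Okuyama and Rickard \cite{Oku,Ric02}, in its form for self-injective algebras.

\begin{theorem}
\label{criterion}
Let $M$ induce a stable equivalence of Morita type between $A$ and $B$, and let $S_1,\dots,S_n$ be the simple $A$-modules. Suppose that $Y_1,\dots,Y_n\in D^b(B\mmod)$ satisfy:\\
1) $Y_i\cong S_i\otimes_AM$ in $B\stab$.\\
2) $\Hom(Y_i,Y_j[m])=0$ for $m<0$, and $\dim\Hom(Y_i,Y_j)=\delta_{ij}$.\\
3) The $Y_i$ generate $D^b(B\mmod)$.\\
4) The Nakayama functor permutes the $Y_i$ up to isomorphism.\\
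Then $M$ lifts.
\end{theorem}

\begin{proof}
By a theorem of Al-Nofayee \cite[Theorem 4]{AlN} (see also \cite[Section 3.2]{RR}), conditions 2)--4) give a self-injective algebra $C$ and a derived equivalence from $C$ to $B$ which sends the simple modules to the $Y_i$. By \cite{Ric91}, we may take it to be given by a two-sided tilting complex $Y$, and $Y$ is isomorphic modulo perfect complexes to a bimodule $M'$ inducing a stable equivalence of Morita type. Let $N'$ be a stable inverse of $M'$. By 1), the stable equivalence induced by $M\otimes_BN'$ sends simple modules to simple modules. Linckelmann's theorem \cite[Theorem 2.1]{Lin}, applied to each block, says that such a bimodule is the sum of a projective bimodule and a bimodule $E$ inducing a Morita equivalence. Then $E\otimes_CY$ is a lift of $M$.
\end{proof}

\subsection{Finite Covers}
\label{covers}

Let $A$ be as in Section \ref{graded}, let $L\subset X$ be a subgroup of finite index, and put $G=X/L$. Then $A$ is $G$-graded, and the \textbf{finite cover} associated to $L$ is the matrix algebra
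\[
A^L=\bigoplus_{g,h\in G}A_{h-g}.
\]
Its modules are the $G$-graded $A$-modules. It is self-injective without simple blocks, and its simple modules correspond to the $L$-orbits of $X$-graded simple $A$-modules. Reducing degrees modulo $L$ gives an exact functor $\Phi:\cD_A\to D^b(A^L\mmod)$ which commutes with the Nakayama functors. Computing with projective resolutions, we have
\begin{equation}
\label{pushdown}
\Hom(\Phi U,\Phi V)\cong\bigoplus_{x\in L}\Hom_{\cD_A}(U,V\sh{x}).
\end{equation}

For a graded bimodule $M$ we likewise put $M^L=\bigoplus_{g,h}M_{h-g}$. Tensoring with $M^L$ is the same as tensoring $G$-graded modules with $M$. The construction $M\mapsto M^L$ is exact, commutes with tensor products and with $D$, and preserves projective bimodules.

\begin{lemma}
\label{graded equivalence}
Let $A$ and $B$ be as in Section \ref{graded}, and let $M$ be an $X$-graded bimodule inducing a stable equivalence of Morita type. Then $F=-\otimes_AM:\cZ_A\to\cZ_B$ is a triangulated equivalence which commutes with translations. Furthermore, $M^L$ induces a stable equivalence of Morita type between $A^L$ and $B^L$.
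\end{lemma}

\begin{proof}
The graded bimodule $N=\Hom_B(M,B)$ is projective on each side, since $A$ and $B$ are self-injective. The unit $A\to M\otimes_BN$ and the counit $N\otimes_AM\to B$ are homogeneous of degree zero. Since $M$ is invertible modulo projective bimodules, the unit and counit are isomorphisms modulo projective bimodules. Their cones in the graded stable categories of bimodules are thus projective when the grading is forgotten, and hence are graded projective. This shows that $F$ is an equivalence and proves the claim about $M^L$. Clearly $F$ commutes with grading shifts. It commutes with $\sigma$ because, by (\ref{serre}), $\sigma^{-1}[-1]$ is the Serre functor.
\end{proof}

\section{Windows}
\label{Windows}

In this section $B$ is an $X$-graded algebra as in Section \ref{graded}, and we write $\cD=\cD_B$ and $\cZ=\cZ_B$.

\subsection{Construction}

We borrow the following name from the study of derived categories of GIT quotients \cite{Seg}, where it also denotes a subcategory that maps equivalently onto a quotient.

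\begin{definition}
\label{window}
Let $\cW$ be a triangulated subcategory of $\cD$, and write $\cW_i=\sigma^i\cW$. We call $\cW$ a \textbf{window} if:\\
(W1) For $i\le j$, $U\in\cW_i$ and $V\in\cW_j$, the map $\Hom^*_{\cD}(U,V)\to\Hom^*_{\cZ}(\pi U,\pi V)$ is bijective.\\
(W2) For $i>j$, we have $\Hom^*_{\cD}(\cW_i,\cW_j)=0$.\\
(W3) The functor $\pi:\cW\to\cZ$ is essentially surjective.\\
(W4) The subcategories $\cW_i$ together generate $\cD$.
\end{definition}

If $\cW$ is a window, then $\pi:\cW_i\to\cZ$ is an equivalence for each $i$. By the five lemma, it suffices to check (W1) and (W2) on generators.

Suppose that $p:X\to\Z$ is positive for $B$. No simple module is projective, so $p(\sigma S)>p(S)$ for every graded simple $S$. We define the \textbf{level} of $S$ to be the integer $\ell(S)$ such that
\[
p(\sigma^{-i}S)\ge0\quad\Longleftrightarrow\quad i\le\ell(S).
\]
Then $\ell(\sigma S)=\ell(S)+1$, and $\ell(S\sh{x})=\ell(S)$ whenever $p(x)=0$. Let $\Sigma$ be the set of graded simple modules of level zero. For $S\in\Sigma$ we have $p(\sigma^{-1}S)<0\le p(S)$, so $p$ is bounded on $\Sigma$.

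The next proposition is a form of the theorems of Happel, Orlov and Yamaura \cite{Hap,Orl,Yam}. We prove the version that we need.

\begin{proposition}
\label{standard}
The subcategory $\cW$ of $\cD$ generated by $\Sigma$ is a window.
\end{proposition}

\begin{proof}
The category $\cW_i$ is generated by the simple modules of level $i$, so (W4) holds.

Suppose that $T$ is a composition factor of $P(S)$, or that $\Ext^n(S,T)\neq0$ for some $n\ge0$. The same is then true of $\sigma^{-i}S$ and $\sigma^{-i}T$, so $p(\sigma^{-i}T)\ge p(\sigma^{-i}S)$ for all $i$. Hence $\ell(T)\ge\ell(S)$. This proves (W2).

For (W1), let $\ell(S)\le\ell(T)$ and consider $\Hom_{\cD}(S,T[n])\to\Hom_{\cZ}(S,T[n])$. For $n>0$ this map is bijective because $B$ is self-injective. For $n=0$ it is bijective because $S$ and $T$ are simple and not projective. For $n<0$ the source is zero. By (\ref{serre}) the target is dual to $\Ext^{-n-1}(T,\sigma^{-1}S)$, which is zero since $\ell(\sigma^{-1}S)<\ell(T)$.

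It remains to prove (W3). By (W1), the essential image $\cZ_i$ of $\cW_i$ is a triangulated subcategory of $\cZ$. Let $S\in\Sigma$. If $T$ is a composition factor of $P(S)=I(\sigma S)$, then $\sigma S$ is a composition factor of $P(T)$, so $T$ has level $0$ or $1$. Let $P^1$ be the sum of the images of all maps $P(T)\to P(S)$ with $\ell(T)=1$, and put $P^0=P(S)/P^1$. All composition factors of $P^i$ have level $i$, and $P^0\cong P^1[1]$ in $\cZ$. Thus both modules lie in $\cZ_0\cap\cZ_1$.

The head of $P^0$ is $S$, and its other composition factors are elements of $\Sigma$ on which $p$ is larger. Since $p$ is bounded on $\Sigma$, descending induction on $p(S)$ gives $\Sigma\subset\cZ_1$. Dually, the socle of $P^1$ is $\sigma S$, and its other composition factors are elements of $\sigma\Sigma$ on which $p$ is smaller. Ascending induction gives $\sigma\Sigma\subset\cZ_0$. Hence $\cZ_0=\cZ_1$, and applying powers of $\sigma$ shows that all the $\cZ_i$ coincide. Thus $\cZ_0$ contains every graded simple module, and so $\cZ_0=\cZ$.
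\end{proof}

We call this the \textbf{standard window} of $p$. It is preserved by the shifts $\sh{x}$ with $p(x)=0$.

\subsection{Shearing}

We now modify a window so that it is preserved by a different translation. The idea is to cut $\cZ$ into a sequence of slices and to lift the $j$th slice to $\cW_j$ instead of $\cW_0$.

\begin{definition}
\label{contract}
Let $\cU$ be an admissible subcategory of $\cZ$. A translation $\phi$ \textbf{contracts} $\cU$ if $\phi\,\cU\subset\cU$ and, for each $Y\in\cZ$ and all sufficiently large $m$,
\[
\phi^mY\in\cU\qquad\text{and}\qquad\Hom^*(Y,\phi^m\cU)=0=\Hom^*(\phi^m\cU,Y).
\]
\end{definition}

For the rest of this section, let $\psi$ be a translation, put $\phi=\sigma\psi$, and let $\cU\subset\cZ$ be an admissible subcategory which is contracted by both $\psi$ and $\phi$. By (\ref{serre}) we have $(\phi\,\cU)^\perp={}^\perp(\psi\,\cU)$. We may therefore define
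\begin{equation}
\label{slice}
\cF=\cU\cap(\phi\,\cU)^\perp=\cU\cap{}^\perp(\psi\,\cU).
\end{equation}
Both descriptions of $\cF$ will be needed.

\begin{lemma}
\label{slices generate}
The subcategories $\phi^j\cF$, for $j\in\Z$, generate $\cZ$. So do the subcategories $\psi^j\cF$.
\end{lemma}

\begin{proof}
Every object $Y$ lies in $\phi^i\cU\cap(\phi^j\cU)^\perp$ for some $i\le j$. We use induction on $j-i$. If $i=j$, then $Y=0$. Otherwise, choose a triangle $U\to Y\to Y'\to U[1]$ with $U\in\phi^{i+1}\cU$ and $Y'\in(\phi^{i+1}\cU)^\perp$. Since $U$ and $Y$ lie in $\phi^i\cU$, we have $Y'\in\phi^i\cF$. Since $Y$ and $Y'$ lie in $(\phi^j\cU)^\perp$, so does $U$, and the inductive hypothesis applies to $U$. The second statement is proved dually, using the second description in (\ref{slice}) and the second triangle in the definition of admissibility.
\end{proof}

\begin{proposition}[Shearing]
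\label{shear}
Let $\cW$ be a window with $\psi\cW=\cW$. Put
\[
\cG_j=\{V\in\cW_j\mid\pi V\in\phi^j\cF\},
\]
and let $\cW'$ be the subcategory of $\cD$ generated by all the $\cG_j$. Then $\cW'$ is a window and $\phi\cW'=\cW'$. Any translation which preserves $\cW$ and $\cU$ also preserves $\cW'$.
\end{proposition}

\begin{proof}
The last statement is clear from the construction. Since $\psi\cW=\cW$, we have $\phi\cW_j=\cW_{j+1}$. Hence $\phi\cG_j=\cG_{j+1}$ and $\phi\cW'=\cW'$.

To check (W1) and (W2), take $U\in\cG_i\subset\cW_i$ and $V\in\sigma^m\cG_j\subset\cW_{j+m}$. We must show that $\pi$ is bijective on $\Hom^*_{\cD}(U,V)$ when $m\ge0$, and that this space is zero when $m<0$.

Let $m\ge0$. If $i\le j+m$, then we use (W1) for $\cW$. If $i>j+m$, then $\Hom^*_{\cD}(U,V)=0$ by (W2) for $\cW$, and we must show that $\Hom^*_{\cZ}(\pi U,\pi V)=0$. We have
\[
\sigma^{-m}\pi U\in\sigma^{-m}\phi^i\cU=\phi^{i-m}\psi^m\cU\subset\phi^{j+1}\cU.
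\]
On the other hand, $\sigma^{-m}\pi V\in\phi^j\cF\subset(\phi^{j+1}\cU)^\perp$. The required vanishing follows.

Let $m<0$. If $i>j+m$, then we use (W2) for $\cW$. If $i\le j+m$, then $\Hom^*_{\cD}(U,V)\cong\Hom^*_{\cZ}(\pi U,\pi V)$ by (W1) for $\cW$. Now
\[
\pi V\in\sigma^m\phi^j\cU=\phi^{j+m}\psi^{-m}\cU\subset\phi^i\psi\,\cU,
\]
while $\pi U\in\phi^i\cF\subset{}^\perp(\phi^i\psi\,\cU)$. Hence this space is zero.

By (W1), the essential image of $\cW'$ in $\cZ$ is triangulated. It contains each $\phi^j\cF$, so (W3) follows from Lemma \ref{slices generate}. Finally,
\[
\sigma^{-j}\cG_j=\{V\in\cW\mid\pi V\in\psi^j\cF\}.
\]
Since $\pi:\cW\to\cZ$ is an equivalence, Lemma \ref{slices generate} shows that these subcategories generate $\cW$. Thus the subcategory generated by the $\sigma^m\cW'$ contains $\cW$. It is preserved by $\sigma$, so it is all of $\cD$. This proves (W4).
\end{proof}

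\section{The Lifting Theorem}
\label{Lifting}

Here is the main result of the paper.

\begin{theorem}
\label{main}
Let $A$ and $B$ be basic, connected, non-simple self-injective algebras, each of which admits a positive grading. Let $M$ be a bimodule without projective summands which induces a stable equivalence of Morita type between $A$ and $B$. Then there are $\Z^2$-gradings on $A$, $B$ and $M$, and a subgroup $L\subset\Z^2$ of finite index, such that $M^L$ lifts. In particular,
\[
D^b(A^L\mmod)\simeq D^b(B^L\mmod).
\]
If $A$ and $B$ are symmetric, then $L$ can be chosen so that $A^L$ and $B^L$ are symmetric.
\end{theorem}

\begin{remark}
The assumptions other than self-injectivity and the existence of positive gradings are only normalizations. Projective summands of $M$ and simple blocks do not affect the stable equivalence, the remaining blocks can be treated separately, and the basic algebra of a positively graded algebra is positively graded.
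\end{remark}

The proof occupies the rest of this section, in which we keep the hypotheses of the theorem.

\subsection{A Common Grading}

Let $X=\Z^2$, and let $p$ and $q$ be the first and second coordinates on $X$ and on $\mathbb{R}^2$.

\begin{lemma}
\label{bigrading}
There are $X$-gradings on $A$ and $B$, and a compatible grading on $M$, such that $p$ is positive for $B$ and $q$ is positive for $A$.
\end{lemma}

\begin{proof}
Let $H$ be the closed subgroup of $\Aut(A)\times\Aut(B)\times GL(M)$ consisting of the triples $(\alpha,\beta,g)$ with $g(amb)=\alpha(a)g(m)\beta(b)$. Since $M$ has no projective summands, the isomorphisms in Theorem \ref{rouquier} are isomorphisms of bimodules. Hence the image of $H$ in $\Aut(A)$ contains $\Aut^0(A)$, and so the identity component $H^0$ maps onto $\Aut^0(A)$. Likewise, it maps onto $\Aut^0(B)$. A maximal torus $\mathbf{T}$ of $H^0$ therefore maps onto maximal tori of both groups.

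A positive grading of $A$ is given by a cocharacter of $\Aut^0(A)$. Some conjugate of this cocharacter takes values in the image of $\mathbf{T}$, and some positive multiple of that conjugate lifts to $\mathbf{T}$. Conjugates and positive multiples of positive gradings are positive. Thus $\mathbf{T}$ has a cocharacter which grades $A$ positively, and in the same way it has one which grades $B$ positively. These two cocharacters commute, so together they define the required $\Z^2$-gradings.
\end{proof}

Fix such gradings, and let $F:\cZ_A\to\cZ_B$ be the equivalence of Lemma \ref{graded equivalence}. Let $r\ge1$ be the least common multiple of the orders of the Nakayama permutations of $A$ and $B$.

\begin{lemma}
\label{period}
There is $s=(b,a)\in X$, with $a,b>0$, such that $\sigma^rS\cong S\sh{s}$ for every graded simple module $S$ over $A$ or over $B$.
\end{lemma}

\begin{proof}
For each graded simple $B$-module $S$ we have $\sigma^rS\cong S\sh{s_S}$ for some $s_S\in X$. Given two such modules, the finite set $\{x\mid\Ext^1(S,T\sh{x})\ne0\}$ is invariant under addition of $s_T-s_S$. If it is nonempty, then $s_S=s_T$. Since $B$ is connected, $s_S=s$ is independent of $S$. In the same way we obtain an element $s'$ for $A$.

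Let $Y$ be a graded $B$-module without projective summands which represents the image under $F$ of a graded simple $A$-module. Then $\sigma^rY\cong Y\sh{s'}$ in $\cZ_B$, and hence in $B\grmod$. Comparing composition factors gives $\supp Y+s=\supp Y+s'$, so $s=s'$. Computing over $B$ shows that $p(s)>0$, and computing over $A$ shows that $q(s)>0$.
\end{proof}

Put $\theta=\sigma^r\sh{-s}$. This translation fixes every graded simple module over either algebra, up to isomorphism.

\subsection{Vanishing of Morphisms}

The kernels of $p$ and $q$ bound the quadrant
\[
C=\{v\in\mathbb{R}^2\mid p(v)\ge0,\ q(v)\le0\}.
\]
We use the norm $\|v\|=|p(v)|+|q(v)|$, which is additive on $C$. The next lemma uses the positivity of both algebras.

\begin{lemma}
\label{vanishing}
For every $R\ge0$ there is a number $N(R)$ with the following property. Let $S$ and $T$ be graded simple $B$-modules such that $\deg S-\deg T$ is within distance $R$ of some $v\in C$ with $\|v\|\ge N(R)$. Then
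\[
\Hom^*_{\cZ_B}(S,T)=0=\Hom^*_{\cZ_B}(T,S).
\]
\end{lemma}

\begin{proof}
Let $K_A$ and $K_B$ be the submonoids of $X$ generated by the supports of the radicals of $A$ and $B$. By positivity, there is a constant $c_0$ such that $\|z\|\le c_0\,q(z)$ for $z\in K_A$ and $\|z\|\le c_0\,p(z)$ for $z\in K_B$.

Let $Y=B/\rad B$, and suppose that $\Hom_{\cZ_B}(Y,Y\sh{x}[n])\ne0$. Put $y=x$ if $n\ge0$ and $y=-x$ if $n<0$. If $n\ge0$, there is a nonzero map of graded modules $\Omega^nY\to Y\sh{x}$. If $n<0$, there is a nonzero map $Y\to\Omega^{|n|}Y\sh{x}$. Every syzygy of $Y$ is supported in $\supp Y+K_B$, so in both cases
\[
y\in K_B+\supp Y-\supp Y.
\]
Choose a graded $A$-module $Y'$ with $FY'\cong Y$. Then $\Hom_{\cZ_A}(Y',Y'\sh{x}[n])\ne0$, with the same $x$ and $n$. The same argument gives
\[
y\in K_A+\supp Y'-\supp Y'.
\]
Hence there is a constant $c_1$, independent of $x$ and $n$, such that
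\[
\|y\|\le c_0\min(p(y),q(y))+c_1.
\]
If $x$ is within distance $R$ of $C\cup(-C)$, then so is $y$, and $\min(p(y),q(y))\le R$. It follows that $\|x\|\le c_0R+c_1$. Any $N(R)>(c_0+1)R+c_1$ has the required property.
\end{proof}

Let $\Sigma$ be the set of graded simple $B$-modules of level zero with respect to $p$. Their degrees lie in a strip of bounded width along the line $p=0$. We cut this strip in half. Choose an integer $c>0$ so large that $\lambda=cp-q$ is positive for $B$, and put
\[
\Sigma^+=\{S\in\Sigma\mid\lambda(S)\ge0\},\qquad\Sigma^-=\{S\in\Sigma\mid\lambda(S)<0\}.
\]
Let $\cU$ and $\cV$ be the subcategories of $\cZ_B$ generated by $\Sigma^+$ and $\Sigma^-$, respectively.

\begin{lemma}
\label{half}
The subcategory $\cU$ is admissible, and $\cU={}^\perp\cV$.
\end{lemma}

\begin{proof}
By Proposition \ref{standard}, the set $\Sigma$ generates $\cZ_B$, and $\Hom^*_{\cZ_B}(S,T)\cong\Ext^*(S,T)$ for $S,T\in\Sigma$. Applying (\ref{extbound}) to $\lambda$, we get $\Hom^*(\cU,\cV)=0$. By Section \ref{triangulated}, $\cU={}^\perp\cV$ and the triangles of the first kind exist.

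For the triangles of the second kind, we apply (\ref{extbound}) to $p$. Since $p$ is bounded on $\Sigma$, only finitely many terms of the minimal projective resolution of $S\in\Sigma$ contribute to $\bigoplus_{T\in\Sigma}\Ext^*(S,T)$, and this space is finite-dimensional. Hence $\bigoplus_{T\in\Sigma}\Hom^*(Y,T)$ is finite-dimensional for every $Y\in\cZ_B$.

Divide $\Sigma^+$ into the finitely many layers $\Sigma^+_t=\{S\in\Sigma^+\mid p(S)=t\}$. If $S\in\Sigma^+_t$ and $T\in\Sigma^+_u$ with $t\ge u$, then $\Hom^*(S,T)=0$ unless $S=T$, in which case it is spanned by the identity. Given $Y$, complete the universal map to a triangle
\[
Y'\to Y\to\bigoplus_{T\in\Sigma^+_t,\ n\in\Z}D\Hom(Y,T[n])\otimes_kT[n]\to Y'[1].
\]
The sum is finite, and $\Hom^*(Y',T)=0$ for all $T\in\Sigma^+_t$. Moreover, $\Hom^*(Y',T)\cong\Hom^*(Y,T)$ for $T\in\Sigma^+_u$ with $u<t$. Performing this step for each layer, in increasing order of $t$, we obtain a map $Y''\to Y$ with $Y''\in{}^\perp\cU$ and with cone in $\cU$.
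\end{proof}

For an integer $N\ge1$, consider the translations
\[
\psi_j=\sigma^j\sh{(0,-Na)},\qquad0\le j\le rN.
\]
The first is a shift along the kernel of $p$. The last is
\begin{equation}
\label{last}
\psi_{rN}=\theta^N\sh{(Nb,0)},
\end{equation}
which differs by a power of $\theta$ from a shift along the kernel of $q$.

\begin{lemma}
\label{all contract}
If $N$ is sufficiently large, then $\psi_j$ contracts $\cU$ for all $0\le j\le rN$.
\end{lemma}

\begin{proof}
Put
\[
v_j=(0,-Na)+\tfrac{j}{r}\,s=\left(\tfrac jr\,b,\ -\left(N-\tfrac jr\right)a\right).
\]
Then $v_j\in C$ and $\|v_j\|\ge N$. Thus for $m\ge1$ every point of $mv_j+C$ lies in $C$ and has norm at least $mN$.

By Lemma \ref{period}, the vector $\deg\sigma^iS-\deg S-\frac ir s$ takes only finitely many values as $i$ and $S$ vary. Also, $p$ is bounded on $\Sigma$, while $q$ is bounded above on $\Sigma^+$ and bounded below on $\Sigma^-$. Hence there is a constant $R$, independent of $N$, such that:\\
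i) $\|\deg\psi_j^mS-\deg S-mv_j\|\le R$ for all $j$, all $m$ and all graded simple $S$.\\
ii) For $S\in\Sigma^+$ and $T\in\Sigma^-$, both $\deg S$ and $-\deg T$ are within distance $R$ of $C$.

Let $N\ge N(3R)$. For $S\in\Sigma^+$ and $T\in\Sigma^-$, the vector $\deg\psi_jS-\deg T$ is within distance $3R$ of $v_j+C$. By Lemmas \ref{vanishing} and \ref{half}, we get $\psi_jS\in{}^\perp\cV=\cU$. Thus $\psi_j\cU\subset\cU$.

The other conditions of Definition \ref{contract} need only be checked when $Y$ is a graded simple module. Put $R'=2R+\|\deg Y\|$. For all $S\in\Sigma^+$ and $T\in\Sigma^-$, the vectors $\deg\psi_j^mY-\deg T$ and $\deg\psi_j^mS-\deg Y$ are within distance $R'$ of $mv_j+C$. If $mN\ge N(R')$, then Lemma \ref{vanishing} shows that $\psi_j^mY\in{}^\perp\cV=\cU$ and that $Y$ is orthogonal to $\psi_j^m\cU$ on both sides.
\end{proof}

\subsection{Lifting the Simple Modules}

Fix $N$ as in Lemma \ref{all contract}, and put $\tau=(Nb,0)$.

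\begin{lemma}
\label{final window}
There is a window $\cW\subset\cD_B$ which is preserved by $\theta$ and by $\sh{\tau}$.
\end{lemma}

\begin{proof}
The standard window of $p$ is preserved by $\psi_0$. Both it and $\cU$ are generated by simple modules, so both are preserved by $\theta$. Since $\psi_{j+1}=\sigma\psi_j$, Lemma \ref{all contract} allows us to apply Proposition \ref{shear} to the pairs $(\psi,\phi)=(\psi_j,\psi_{j+1})$ for $j=0,\dots,rN-1$ in turn. The result is a window preserved by $\theta$ and by $\psi_{rN}$. By (\ref{last}), it is preserved by $\sh{\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cW$ be the window of Lemma \ref{final window}. Let $L\subset X$ be generated by $s$ and $\tau$; its index is $Nab$. Let $\ell$ denote the level of graded simple $A$-modules with respect to $q$. For each such module $S$, let $\widetilde S$ be the object of $\cD_B$ with
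\[
\widetilde S\in\cW_{\ell(S)}\qquad\text{and}\qquad\pi\widetilde S\cong FS.
\]
It exists and is unique up to isomorphism, because $\pi:\cW_{\ell(S)}\to\cZ_B$ is an equivalence.

We first check equivariance. Recall that $F$ commutes with translations. Since $\ell(\sigma S)=\ell(S)+1$, uniqueness gives $\widetilde{\sigma S}\cong\sigma\widetilde S$. Since $q(\tau)=0$ and $\sh{\tau}$ preserves $\cW$, it gives $\widetilde{S\sh{\tau}}\cong\widetilde S\sh{\tau}$. Since $\theta$ fixes $S$ and preserves $\cW$, it gives $\theta\widetilde S\cong\widetilde S$, and therefore
\[
\widetilde{S\sh{s}}\cong\widetilde{\sigma^rS}\cong\sigma^r\widetilde S\cong\widetilde S\sh{s}.
\]
Thus $S\mapsto\widetilde S$ commutes with the Nakayama functor and with all shifts in $L$.

Next we claim that for all graded simple $A$-modules $S$ and $T$, and all $n$,
\begin{equation}
\label{same homs}
\Hom_{\cD_B}(\widetilde S,\widetilde T[n])\cong\Hom_{\cD_A}(S,T[n]).
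\end{equation}
We compare $\cW$ with the standard window of $q$ in $\cD_A$. If $\ell(S)>\ell(T)$, both sides vanish by (W2). If $\ell(S)\le\ell(T)$, then by (W1) the two sides are $\Hom_{\cZ_B}(FS,FT[n])$ and $\Hom_{\cZ_A}(S,T[n])$, which are isomorphic. This proves the claim.

By Proposition \ref{standard}, the simple modules of any given level $i$ generate $\cZ_A$. Their images under $F$ generate $\cZ_B$, so their lifts generate $\cW_i$. By (W4), the objects $\widetilde S$ generate $\cD_B$.

Now let $S$ run over representatives of the $L$-orbits of graded simple $A$-modules, which index the simple $A^L$-modules. We apply Theorem \ref{criterion} to $M^L$ and to the objects $\Phi\widetilde S\in D^b(B^L\mmod)$. Condition 1) holds by construction. By (\ref{pushdown}), equivariance and (\ref{same homs}),
\[
\Hom(\Phi\widetilde S,\Phi\widetilde T[n])\cong\bigoplus_{x\in L}\Hom_{\cD_A}(S,T\sh{x}[n]),
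\]
which gives condition 2). The subcategory generated by the $\Phi\widetilde S$ contains the image of $\Phi$, and hence all simple $B^L$-modules; this gives condition 3). Condition 4) holds because both $\Phi$ and $S\mapsto\widetilde S$ commute with the Nakayama functor. Therefore $M^L$ lifts.

Finally, suppose that $A$ and $B$ are symmetric, so that $r=1$. A grading on an indecomposable bimodule is unique up to isomorphism and shift, so $DA\cong A\sh{-s}$ as graded bimodules. Since $s\in L$, we obtain $D(A^L)\cong A^L$. The same argument applies to $B$.
\end{proof}

\section{Consequences and Examples}
\label{Consequences}

\subsection{Blocks and Trivial Extensions}

The first application is a weak form of Brou\'e's abelian defect group conjecture.

\begin{corollary}
Let $B$ be the basic algebra of a block of a finite group with nontrivial abelian defect group, and let $A$ be the basic algebra of its Brauer correspondent. Suppose that $B$ admits a positive grading. Then every stable equivalence of Morita type between $A$ and $B$ lifts to a derived equivalence between symmetric finite covers.
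\end{corollary}

\begin{proof}
We need only recall why $A$ has a positive grading (see also \cite{Rou}). By K\"ulshammer \cite{Kul}, $A$ is Morita equivalent to a twisted group algebra $k_\alpha(P\rtimes E)$, where $P$ is the defect group and $|E|$ is invertible in $k$. Write $P$ as a product of $E$-stable homocyclic groups $P_i$, of exponent $e_i$, and choose an $E$-stable complement $V_i$ to $\rad^2kP_i$ in $\rad kP_i$. Then $kP_i$ is the quotient of the symmetric algebra of $V_i$ by the $e_i$th powers of the elements of $V_i$. Placing each $V_i$ in degree one and $k_\alpha E$ in degree zero gives a positive grading.
\end{proof}

For trivial extensions, the gradings are automatic.

\begin{corollary}
Let $\Lambda$ and $\Gamma$ be basic connected algebras whose quivers have no oriented cycles. Every stable equivalence of Morita type between $\Lambda\ltimes D\Lambda$ and $\Gamma\ltimes D\Gamma$ lifts to a derived equivalence between symmetric finite covers.
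\end{corollary}

\begin{proof}
Number the vertices of the quiver of $\Lambda$ so that $i<j$ for each arrow $i\to j$, and give such an arrow degree $j-i$. Parallel paths have the same degree, so this defines a positive grading of $\Lambda$. For large $m$, the grading on $\Lambda\ltimes D\Lambda\sh{m}$ is also positive. The same applies to $\Gamma$.
\end{proof}

\begin{remark}
The lifts also give equivalences of dg-modules. By Rouquier \cite[Section 6]{Rou}, any $\Z$-grading of $A^L$ can be transported to $B^L$ so that the lift becomes a graded derived equivalence. As explained in \cite[Section 3.3]{Bri}, it then induces compatible equivalences of the derived categories of dg-modules and of the dg-stable categories.
\end{remark}

\subsection{Two Examples of the Failure of Lifting}

Let $k$ have characteristic two, and let $P$ be the dihedral or the quaternion group of order $8$. Then $kP$ has an endotrivial module of dimension $3$; see \cite{Dad,CT}. Tensoring with this module is a stable autoequivalence of Morita type, induced by an indecomposable bimodule $M$.

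This bimodule does not lift. Indeed, $kP$ is local, so every two-sided tilting complex is a shift of an invertible bimodule \cite{RZ}. An equivalence which lifts must therefore send $k$ to $\Omega^nk$ for some $n$, and the dimension of $\Omega^nk$ is congruent to $\pm1$ modulo $8$.

\begin{example}
If $P$ is dihedral, then $kP\cong k\langle x,y\rangle/(x^2,y^2,xyxy-yxyx)$ is positively graded. By Theorem \ref{main}, $M^L$ lifts for some $L$, although $M$ does not. Thus the covers cannot be omitted.
\end{example}

\begin{example}
If $P$ is quaternion, then by \cite{Dad} the radical $J$ of $kP$ has generators $x,y$ with $x^2=yxy$ and $y^2=xyx$. The alternating words of length $i$ form a basis of $J^i/J^{i+1}$ for $i\le3$. We show that every $\Z^m$-grading of $kP$ is trivial.

The lines spanned by $x$ and $y$ are the only lines in $J/J^2$ whose squares vanish in $J^2/J^3$, so any torus of automorphisms preserves both. Hence there are homogeneous elements $x'\in x+J^2$ and $y'\in y+J^2$. Modulo $J^4$, we have $(x')^2=y'x'y'+\gamma\,x'y'x'$ for some $\gamma\in k$. Thus $\deg x'=2\deg y'$, and by symmetry $\deg y'=2\deg x'$. Both degrees are therefore zero.

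It follows that every finite cover of $kP$, in the sense of Section \ref{covers}, is a product of copies of $kP$, and that $M^L$ is a sum of copies of $M$. Hence no $M^L$ lifts. Thus Theorem \ref{main} is false without a hypothesis on gradings.
\end{example}

\end{document}
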